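# Potentials without resonances: a countable spectrum contains no circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christiansen proved that bounded, compactly supported potentials $e^{im\theta}V_1(\rho)V_2(x')$ on $\mathbb R^d$, with $m\neq0$, have no resonances if $d\ge3$, and none away from the origin if $d=2$. We give a short proof. Rotations conjugate the cut-off operator $VR_0(\lambda)$ to all of its unimodular multiples, so its spectrum is rotation invariant. The operator is compact, so its spectrum is countable, and is therefore $\{0\}$. No Fourier decomposition, angular momentum estimate or determinant is needed.

## 1. Introduction

Let $\Delta$ be the non-negative Laplacian on $\mathbb R^d$, $d\ge2$. For $V\in L^\infty_{\rm comp}(\mathbb R^d;\mathbb C)$, put
$$R_V(\lambda)=(\Delta+V-\lambda^2)^{-1},$$
initially for $0<\arg\lambda<\pi$ with $\operatorname{Im}\lambda$ large. Let $\Lambda_d=\mathbb C$ if $d$ is odd, and let $\Lambda_d$ be the logarithmic cover of $\mathbb C\setminus\{0\}$ if $d$ is even. Resonances are the poles of the continuation of $R_V(\lambda):L^2_{\rm comp}\to H^2_{\rm loc}$.

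Write $x=(\rho\cos\theta,\rho\sin\theta,x')$, omitting $x'$ if $d=2$.

**Theorem.** *Let $m\in\mathbb Z\setminus\{0\}$, and let $V\in L^\infty_{\rm comp}(\mathbb R^d;\mathbb C)$ satisfy*
$$V(\rho,\theta+\phi,x')=e^{im\phi}\,V(\rho,\theta,x')\qquad(\phi\in\mathbb R).\tag{1}$$

*(a) The resolvent $R_V(\lambda):L^2_{\rm comp}\to H^2_{\rm loc}$ continues holomorphically to all of $\Lambda_d$.*

*(b) If $d\ge4$ is even, then $R_V(\lambda)$ has a finite limit as $\lambda\to0$ with $\arg\lambda$ bounded.*

*Thus $R_V$ has no poles if $d\ge3$, and no poles away from the origin if $d=2$.*

The potentials $e^{im\theta}V_1(\rho)V_2(x')$, and $e^{im\theta}V_1(\rho)$ for $d=2$, satisfy (1). So this contains the main theorem of Christiansen [3, Theorem 1] in full. Part (b) is stated separately because the origin is not a point of $\Lambda_d$ when $d$ is even.

### Earlier proofs

The proof in [3] has four steps.

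1. Fredholm theory turns a pole into a nonzero solution of $u=-VR_0(\lambda)u$.
2. This equation is expanded in angular Fourier modes, which $V$ shifts by $m$.
3. A commutator argument and a lower bound for $\Delta$ on the $j$-th mode give $\|\chi R_0(\lambda)P_j\chi\|=O(j^{-2})$. Here $P_j$ projects onto that mode and $\chi$ is a cutoff.
4. A lemma on two-sided $\ell^2$ sequences forces every mode of $u$ to vanish.

The textbook treatment by Dyatlov and Zworski [5, §3.5] follows this route in odd dimensions. Autin [2] extends the result to manifolds with a circle action and to sums of potentials with weights of one sign. He also uses the mode shift and the $O(j^{-2})$ estimate, together with regularized determinants and Agmon's perturbation theory for the more general setting.

A second method is complex-analytic. In the proof of [3, Theorem 2], Christiansen observes that rotating $V$ multiplies it by a phase. The scattering determinant of $z^mV$ is then meromorphic in $z$ and constant on $|z|=1$, hence constant. She constructs further isophasal and isopolar potentials by complex analysis in [4]. As [3] explains, triviality of the scattering determinant does not by itself exclude poles of the resolvent, because of possible cancellations. One could avoid this by applying the method to a regularized Fredholm determinant, at the cost of Schatten class bounds and the theory of such determinants.

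### What is new

The contribution is the proof. We apply Christiansen's observation about rotations directly to the spectrum of one compact operator, at fixed $\lambda$. This replaces steps 2–4 by a single conjugation identity. It also makes step 1 unnecessary, since the continuation of $R_V$ is obtained from an explicit formula. Compared with the second method, it needs no scattering matrix, Schatten class, determinant or auxiliary complex parameter.

Operators unitarily equivalent to all their unimodular multiples are called *circular* [1], and the rotational symmetry of their spectra is well known. I know of no earlier proof of the theorem by this route, although I have not been able to consult the full text of [4].

Section 2 contains the whole proof. Section 3 gives complements that the proof does not use. One of them settles the case excluded in [3]: for $d=2$ the singularity at the origin is exactly logarithmic, so there is no pole there either.

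## 2. Proof of the theorem

Fix any open ball $B$ centred at $0$ and containing $\operatorname{supp}V$. Extend functions in $L^2(B)$ by zero, and set
$$G(\lambda)f=(R_0(\lambda)f)|_B,\qquad G_V(\lambda)f=(R_V(\lambda)f)|_B .$$
We use three textbook facts, none of which involves $V$. All three also underlie step 1 of the original proof.

* **Free resolvent.** The family $G(\lambda):L^2(B)\to H^2(B)$ continues holomorphically to $\Lambda_d$. For $\lambda\ne0$ its kernel is
$$k_\lambda(r)=\frac i4\Big(\frac{\lambda}{2\pi r}\Big)^{\nu}H^{(1)}_\nu(\lambda r),\qquad r=|x-y|,\quad \nu=\frac{d-2}{2}.$$
See [7, Chapter 1], or [5, §3.1] for odd $d$. We need the kernel only to treat the origin in even dimensions.
* **Rellich.** The inclusion $H^2(B)\subset L^2(B)$ is compact [6, §5.7].
* **Riesz.** The spectrum of a compact operator is at most countable [9, Theorem VI.15].

Let $U_\phi$ be the unitary operator on $L^2(B)$ given by
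$$(U_\phi f)(\rho,\theta,x')=f(\rho,\theta+\phi,x').$$

**Lemma.** *If $T$ is a compact operator on $L^2(B)$ commuting with every $U_\phi$, then $VT$ has spectrum $\{0\}$. In particular, $I+VT$ is invertible.*

*Proof.* By (1),
$$U_\phi\,(VT)\,U_\phi^{-1}=e^{im\phi}\,VT .$$
Conjugate operators have the same spectrum, and $m\neq0$. So if the spectrum of $VT$ contained a point $\mu\ne0$, it would contain the whole circle $|z|=|\mu|$. But $VT$ is compact, so its spectrum is countable. ∎

*Proof of (a).* The operator $G(\lambda)$ is compact on $L^2(B)$ by Rellich's theorem. It commutes with $U_\phi$ for $0<\arg\lambda<\pi$, because $\Delta$ commutes with rotations, and hence for all $\lambda\in\Lambda_d$ by analytic continuation. By the Lemma, $I+VG(\lambda)$ is invertible for every $\lambda\in\Lambda_d$.

For $0<\arg\lambda<\pi$ with $\operatorname{Im}\lambda$ large, we have the resolvent identity $R_V(I+VR_0)=R_0$. Since $V$ vanishes outside $B$, it restricts to $G_V(I+VG)=G$. Therefore
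$$G_V(\lambda)=G(\lambda)\big(I+VG(\lambda)\big)^{-1}.\tag{2}$$
The inverse of a holomorphic family of invertible operators is holomorphic. So the right side of (2) is a holomorphic family $L^2(B)\to H^2(B)$ on all of $\Lambda_d$. The ball $B$ can be arbitrarily large, and the continuations for different balls are compatible by the identity theorem. ∎

*Proof of (b).* Here $\nu$ is a positive integer, so $z^\nu H^{(1)}_\nu(z)$ has a finite limit as $z\to0$ with $\arg z$ bounded [8, §10.8]. Hence, for a constant $c_d$,
$$k_\lambda(r)=(c_d+o(1))\,r^{2-d}$$
uniformly for $0<r\le\operatorname{diam}B$. Since $|x|^{2-d}$ is locally integrable, Young's inequality shows that $G(\lambda)$ converges in operator norm on $L^2(B)$ to an operator $G(0)$.

As a norm limit, $G(0)$ is compact and commutes with every $U_\phi$. By the Lemma and (2),
$$G_V(\lambda)\longrightarrow G(0)\big(I+VG(0)\big)^{-1}$$
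in operator norm on $L^2(B)$, for every $B$. Finally, $u=R_V(\lambda)f$ solves $\Delta u=f+(\lambda^2-V)u$, so interior elliptic regularity [6, §6.3] gives convergence with values in $H^2_{\rm loc}$ as well. ∎

## 3. Complements

### 3.1. The Lemma from first principles

The citation of Riesz's theorem conceals little, since the case we need has a short direct proof. Let $K$ be a compact operator on a Hilbert space with rotation-invariant spectrum, and suppose that its spectral radius $s$ is positive.

Every $z$ with $|z|=s$ lies in the spectrum. For $|\zeta|>s$, the Neumann series therefore gives $\|(K-\zeta)^{-1}\|\ge|\zeta-z|^{-1}$. Letting $\zeta\to z$, we find unit vectors $v_n$ with $(K-z)v_n\to0$. Along a subsequence $Kv_n$ converges, and hence so does $v_n$. Thus $z$ is an eigenvalue.

Choose distinct $z_1,z_2,\dots$ of modulus $s$, and apply Gram–Schmidt to corresponding eigenvectors. This gives an orthonormal sequence $e_n$ with
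$$(K-z_n)e_n\in\operatorname{span}(e_1,\dots,e_{n-1}).$$
So $|\langle Ke_n,e_n\rangle|=s$ for all $n$. But $Ke_n\to0$ by compactness, a contradiction.

### 3.2. The Born series

The Lemma and the spectral radius formula give $\|(VG(\lambda))^n\|^{1/n}\to0$. Hence the Born series
$$G_V(\lambda)=\sum_{n\ge0}(-1)^n\,G(\lambda)\big(VG(\lambda)\big)^n$$
converges in norm at every $\lambda\in\Lambda_d$, however large $V$ is.

### 3.3. The origin in dimension two

**Proposition.** *Let $d=2$, and let $V$ be as in the Theorem. As $\lambda\to0$ with $\arg\lambda$ bounded, $G_V(\lambda)/\log\lambda$ converges in operator norm on $L^2(B)$ to an operator of rank one. Thus $R_V$, like $R_0$, has a logarithmic singularity at the origin and no pole.*

*Proof.* Put $\ell=-\frac1{2\pi}\log\lambda$ and $\Pi f=\big(\int_Bf\big)1_B$. The expansion of $H_0^{(1)}$ at zero [8, §10.8] gives, for a constant $c$,
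$$k_\lambda(r)=\ell-\frac1{2\pi}\log r+c+o(1)$$
uniformly for $0<r\le\operatorname{diam}B$. So $F=G(\lambda)-\ell\Pi$ converges in norm to an operator $F_0$. The operators $F$, $F_0$ and $\Pi$ are compact and commute with every $U_\phi$. By the Lemma, $A=(I+VF)^{-1}$ exists and converges to $A_0=(I+VF_0)^{-1}$.

Let $N=AV\Pi$, so that $Nf=\big(\int_Bf\big)w$ with $w=A(V|_B)$. By the Lemma again,
$$I+tN=A\big(I+V(F+t\Pi)\big)$$
is invertible for every $t\in\mathbb C$. Since $Nw=\big(\int_Bw\big)w$, this forces $\int_Bw=0$. Hence $\Pi N=0$ and $N^2=0$.

Taking $t=\ell$ gives $(I+VG)^{-1}=(I-\ell N)A$, and (2) becomes
$$G_V=(F+\ell\Pi)(I-\ell N)A=FA+\ell\,(I-FAV)\,\Pi A .$$
Therefore $G_V/\ell\to(I-F_0A_0V)\,\Pi A_0$. The factor $I-F_0A_0V$ is invertible, with inverse $I+F_0V$, and $A_0$ is invertible. So the limit has the same rank as $\Pi$, namely one. ∎
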